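# Global synchronization of structurally adaptive Hindmarsh-Rose networks at finite energy cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holding different neurons in synchrony costs energy. Simulations of a pair of Hindmarsh-Rose neurons have suggested that the cost disappears when one neuron adapts its parameters. This work proves that it does, in networks of any size, for a law in which each neuron uses only its own state and its gap-junction current. If all neurons adapt, they synchronize from every initial condition, at every positive coupling strength and adaptation rate, and the junctions dissipate a finite total heat. If one neuron is a fixed sender, the same holds above an explicit threshold, which equals 3 for a pair previously simulated at coupling 30. No excitation condition is assumed. Unless the network falls silent, the adapted parameters converge to a common value, whereas a frozen mismatch produces infinite heat. At strong coupling we find the common value and the leading term of the total cost in closed form.

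**Keywords:** Adaptive synchronization, Synchronization energy, Persistent excitation

## 1. Introduction

Groups of neurons often signal together, although no two of them have the same biological parameters. An electrical synapse can hold different neurons close to synchrony, but only by carrying a current that never dies out, so forced synchrony has a running energy cost [1]. Moujahid et al. [2] proposed that a receiving neuron can remove this cost by adapting its parameters. Their evidence is a simulation of two Hindmarsh-Rose neurons with four mismatched parameters at coupling strength 30. Their laws are switched on after synchrony has been forced. Two of them use the recovery variable of the sender, which a gap junction does not transmit.

The closest rigorous results are the following. Wang and Slotine [3] proved adaptive synchronization of networks above a coupling threshold. Their law needs the hidden variables of the neighbours to adapt the parameters of those variables, and parameter convergence rests on a persistent excitation condition. They remarked that all nodes may adapt, but left open the limit parameters and the survival of oscillations. Shim, Lee and Anderson [4] proved that agents can become identical using only the coupling signal. They assume scalar agents, contracting averaged dynamics, strong coupling, slow adaptation and persistent excitation, and they leave oscillators for further study. Theorems for mismatched Hindmarsh-Rose neurons [5–7] rely on added control inputs. Adaptive observers [8,9] work from the voltage alone, but they are separate estimators and also assume excitation.

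In this work we give a local adaptive law for five parameters and prove three results.

1. When all neurons adapt, synchronization is global and there is no coupling threshold. With a fixed sender there is an explicit one.
2. Any non-constant bounded activity of the model supplies the excitation needed for parameter convergence.
3. The total cost is finite. At strong coupling it is determined by the initial parameters, whatever the firing pattern.

Section 2 presents the model, its energy and three properties of a single neuron. Section 3 introduces the coupling and the adaptive law. Section 4 proves the results and applies them to the neurons of [2]. Section 5 gives the conclusions and limitations.

## 2. The Hindmarsh-Rose neuron and its energy

We use the four-dimensional model [10,11] in the notation of [2], with a synaptic current $u$:

$$
\begin{aligned}
\dot x&=ay+bx^2-cx^3-dz+\xi I+u, & \dot y&=e-fx^2-y-gw,\\
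\dot z&=m(-z+s(x+h)), & \dot w&=n(-kw+r(y+l)).
\end{aligned}\tag{1}
$$

Here $x$ is the membrane potential, and $a,b,c,d,\xi,f,g,m,s,n,k,r$ are positive. The energy assigned to the model in [2,12] is

$$
H=\frac pa\Big(\frac23fx^3+\frac{msd-gnr}{a}x^2+ay^2+\frac{d(msd-gnr)}{ams}z^2-2dyz+2gxw\Big),\tag{2}
$$

with $p$ constant. The synapse supplies the power $u\,\partial H/\partial x$.

It is convenient to separate the amplitudes of the currents from their kinetics. Put $y_0=(ke-grl)/(k+gr)$ and $w_0=r(y_0+l)/k$, and define $X=(x,v,q,\zeta)$ by

$$
y=y_0-fv,\qquad w=w_0-fnr\,q,\qquad z=s(h+\zeta).\tag{3}
$$

With $\nu=nk$ and $\rho=gnr$, substitution turns (1) into

$$
\dot x=\theta\cdot\varphi(X)+u,\qquad \dot v=x^2-v-\rho q,\qquad \dot q=v-\nu q,\qquad \dot\zeta=m(x-\zeta),\tag{4}
$$

where

$$
\varphi=(1,\,x^2,\,-x^3,\,-v,\,-\zeta),\qquad \theta=(J,b,c,\alpha,\sigma)\in\Theta=\mathbb R\times(0,\infty)^4,
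$$

$$
J=\xi I+ay_0-dsh,\qquad \alpha=af,\qquad \sigma=ds .
$$

All neurons will share the kinetic constants $m,\nu,\rho$. They may differ arbitrarily in $a,b,c,d,\xi,I,e,f,s,h,l$, which affect the voltage only through $\theta$. Below, $C$ denotes a positive constant that may change from line to line.

The equations for $(v,q,\zeta)$ form an exponentially stable linear system driven by $x$ and $x^2$. Let $\delta$ denote the difference between two solutions with bounded voltages. Then $\delta x\to0$ implies $\delta X\to0$, and

$$
\int_t^\infty|\delta X|^2\le C\Big(|\delta X(t)|^2+\int_t^\infty\delta x^2\Big),\tag{5}
$$

where $C$ depends only on the kinetic constants and the voltage bound.

The first property is a version of the known semi-passivity of the model [13] that allows $\theta$ to vary.

**Lemma 1.** *If $\theta(t)$ stays in a compact subset of $\Theta$, there are a positive definite quadratic form $U(X)$ and a constant $C$, depending only on that set and the kinetic constants, such that $\dot U\le C-U/C+u^2$. In particular, $X$ is bounded if $u$ is bounded or square integrable.*

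*Proof.* Let $2\varepsilon>0$ be a lower bound for $c$, and take $U=\frac12x^2+\frac\varepsilon2(v^2+\rho q^2)+\frac1{2m}\zeta^2$. Then

$$
\dot U=(J+u)x+bx^3-cx^4-\alpha xv+(1-\sigma)x\zeta-\zeta^2+\varepsilon(x^2v-v^2-\rho\nu q^2).
$$

Use the bounds $ux\le u^2+x^2/4$, $\;x^2v\le x^4+v^2/4$, $\;\alpha|xv|\le\varepsilon v^2/4+\alpha^2x^2/\varepsilon$ and $(1-\sigma)x\zeta\le\zeta^2/2+(1-\sigma)^2x^2/2$. They give

$$
\dot U\le u^2+C(1+|x|^3)-\varepsilon x^4-\tfrac\varepsilon2v^2-\varepsilon\rho\nu q^2-\tfrac12\zeta^2,
$$

and the claim follows. ∎

The second property limits how fast two neurons can separate. Define

$$
M=\max(b,\alpha-b)=\Big|b-\frac\alpha2\Big|+\frac\alpha2,\qquad \beta(\theta)=\frac{M^2}{3c},\tag{6}
$$

$$
W_\theta(\delta X)=\frac12\delta x^2+\frac{3c\alpha}{4M}(\delta v^2+\rho\,\delta q^2)+\frac{\sigma}{2m}\delta\zeta^2 .
$$

**Lemma 2.** *Fix $\theta\in\Theta$. Suppose two trajectories satisfy the last three equations of (4), and $\delta\dot x=\theta\cdot\delta\varphi+\eta$. Then*

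$$
\dot W_\theta\le\beta(\theta)\,\delta x^2+\eta\,\delta x .
$$

*Proof.* Put $A=\delta(x^2)$ and $B=2\delta v-A$. Then

$$
\delta x\,\delta(x^3)=\tfrac34A^2+\tfrac14\delta x^4,\qquad \frac{d}{dt}(\delta v^2+\rho\,\delta q^2)=\tfrac12(A^2-B^2)-2\rho\nu\,\delta q^2 .
$$

The terms of $\dot W_\theta$ that contain $\delta\zeta$ add up to $-\sigma\delta\zeta^2$. Therefore

$$
\begin{aligned}
\dot W_\theta-\eta\,\delta x
&\le\Big(b-\frac\alpha2\Big)A\,\delta x-\frac\alpha2B\,\delta x-\frac{3c}4A^2+\frac{3c\alpha}{8M}(A^2-B^2)\\
&\le\Big|b-\frac\alpha2\Big|\Big(|A\,\delta x|-\frac{3c}{4M}A^2\Big)+\frac\alpha2\Big(|B\,\delta x|-\frac{3c}{4M}B^2\Big).
\end{aligned}
$$

Each of the last two brackets is at most $M\delta x^2/(3c)$, and their coefficients add up to $M$. ∎

The third property replaces the usual excitation hypothesis. It says that no combination of the other currents can imitate a given current, even briefly. The proof counts degrees and poles, as is customary for invariant curves of Liénard equations [14].

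**Lemma 3.** *Let $X(t)$, $t\in\mathbb R$, be a bounded solution of (4) with $u=0$, constant $\theta$ and non-constant $x$. Then the five components of $\varphi(X(t))$ are linearly independent on every time interval.*

*Proof.* The solution is real analytic, so a linear relation on an interval holds on $\mathbb R$. Since $x$ takes infinitely many values, an identity between rational functions of $x(t)$ is an identity of rational functions. Also, $\dot x$ is not an affine function of $x$, because $x$ is non-constant and bounded on $\mathbb R$. Eliminating $q$ from (4) gives

$$
\ddot v+(1+\nu)\dot v+(\nu+\rho)v=2x\dot x+\nu x^2.\tag{7}
$$

Let $\mathcal P$ be the span of $1,x^2,x^3$. Its non-constant elements have degree at least 2. A nontrivial relation must involve $\zeta$ or $v$, which leaves two cases.

*Case 1: $\zeta=P(x)$ with $P\in\mathcal P$.* If $P$ were constant, then $x=\zeta$ would be constant. Hence

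$$\dot x=R(x):=m(x-P)/P'.$$

If $R$ were a polynomial it would be affine, so it has a complex pole, of some order $\ell\ge1$. By the voltage equation, $\alpha v$ is a polynomial in $x$ minus $R(x)$, so $v$ has a pole of order $\ell$ at the same point. Time differentiation acts as $R\,d/dx$ and raises the order of this pole by $\ell+1$. The left side of (7) thus has a pole of order $3\ell+2$, while the right side has one of order at most $\ell$. This is a contradiction.

*Case 2: $v=P(x)+\kappa\zeta$ with $P\in\mathcal P$.* Now $Y:=\dot x=Q(x)-\tau\zeta$, where $Q\in\mathcal P$ and $\tau=\sigma+\alpha\kappa$. Differentiating,

$$
\dot Y=F_1Y+F_0,\qquad F_1=Q'-m,\qquad F_0=m(Q-\tau x).\tag{8}
$$

If $Q$ were constant, (8) would read $\ddot x+m\dot x+m\tau x=\text{const}$, whose only solutions bounded on $\mathbb R$ are constants. So $Q$ has a leading term $Q_jx^j$ with $j\ge2$. When $P$ is non-constant, write $P_ix^i$, $i\ge2$, for its leading term. Substituting $v=P+\kappa\zeta$ in (7) gives

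$$
A_2Y^2+A_1Y+A_0+\mu\zeta=0,\tag{9}
$$

where $\mu=\kappa\,(m^2-(1+\nu)m+\nu+\rho)$ and

$$
\begin{aligned}
A_2&=P'',\qquad A_1=P'(F_1+1+\nu)-2x+\kappa m,\\
A_0&=P'F_0+(\nu+\rho)P+\kappa m(1+\nu-m)x-\nu x^2 .
\end{aligned}
$$

We first show that $Y$ is a rational function of $x$. Suppose it is not. Then $\tau\neq0$, and we can put $\zeta=(Q-Y)/\tau$ in (9). If $P$ were constant, the result would be linear in $Y$ with coefficient $-2x+\text{const}$, making $Y$ rational. So $P$ is non-constant and $Y^2-SY+T=0$, where $S$ and $T$ are rational and, as $x\to\infty$,

$$
S\sim-\frac{j}{i-1}Q_jx^j,\qquad T\sim\frac{m}{i-1}Q_jx^{j+1}.
$$

Differentiating this quadratic relation in time gives

$$(2Y-S)(F_1Y+F_0)-S'Y^2+T'Y=0 .$$

Replace $Y^2$ by $SY-T$. Since $Y$ is not rational, the term free of $Y$ must vanish, that is, $(S'-2F_1)T=SF_0$. Comparing leading coefficients gives $j^2/(i-1)+2j=j$, which is impossible.

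Thus $Y=R(x)$ is rational, and (8) becomes $RR'=F_1R+F_0$. A pole of $R$ of order $\ell$ would have order $2\ell+1$ on the left and at most $\ell$ on the right. So $R$ is a polynomial, and its degree is at least 2 because it is not affine. Comparing leading terms shows that the leading term of $R$ is $Q_jx^j$.

Finally, consider the polynomial $E=A_2R^2+A_1R+A_0$. Its leading term is $i(i-1+j)P_iQ_j^2x^{i+2j-2}$ if $P$ is non-constant, and $-2Q_jx^{j+1}$ otherwise. In both cases $\deg E\ge3$. By (9), $E=-\mu\zeta$, so the equation for $\zeta$ gives $E'R+mE=-\mu mx$. The left side has degree at least 4, a contradiction. ∎

## 3. Adaptive mechanism

Consider $N\ge2$ neurons (4), with states $X_i$, parameters $\theta_i$ and $\varphi_i=\varphi(X_i)$. They are joined by gap junctions on a connected graph with weights $G_{ij}=G_{ji}\ge0$ and Laplacian $L$. For a coupling strength $K>0$, neuron $i$ receives the current

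$$
u_i=K\sum_jG_{ij}(x_j-x_i)=-K(Lx)_i.\tag{10}
$$

We treat three schemes. The first two extend the two experiments of [2].

- **(U) Unidirectional.** Neuron 1 is a sender, with constant $\theta_1$ and with $u_1=0$ in place of (10). The others adapt.
- **(B) Bidirectional.** The sender has constant $\theta_1$ but receives the current (10). The others adapt.
- **(M) Mutual.** All neurons receive (10), and all adapt.

In (B) and (M), let $\lambda>0$ be the second smallest eigenvalue of $L$. In (U), let it be the smallest eigenvalue of $L$ with its first row and column removed. The junctions dissipate Joule heat at the rate

$$
\mathcal Q=K\sum_{i<j}G_{ij}(x_i-x_j)^2,\qquad\text{and}\qquad |u|^2=\sum_iu_i^2\ge K\lambda\,\mathcal Q.\tag{11}
$$

The inequality follows by diagonalizing the matrix that defines $\lambda$, using the variables $x_i-x_1$ in (U). For a pair with $G_{12}=1$ it is an equality, with $\lambda=1$ in (U) and $\lambda=2$ otherwise.

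Each adapting neuron follows the law

$$
\begin{gathered}
\dot J_i=\gamma_Ju_i,\qquad \dot b_i=\gamma_b\,b_ix_i^2\,u_i,\qquad \dot c_i=-\gamma_c\,c_ix_i^3\,u_i,\\
\dot\alpha_i=-\gamma_\alpha\,\alpha_iv_i\,u_i,\qquad \dot\sigma_i=-\gamma_\sigma\,\sigma_i\zeta_i\,u_i,
\end{gathered}\tag{12}
$$

with arbitrary positive rates. An intrinsic current is strengthened when it has the sign of the junction current and weakened when it opposes it. The neuron thus takes over the work of the synapse.

No filter or observer states are added. In the variables of (1), the law changes $I,b,c,f,s$. By (3), a change of amplitude rescales the existing current, which adds $(\dot f/f)(y-y_0)$, $(\dot s/s)z$ and $(\dot f/f)(w-w_0)$ to $\dot y$, $\dot z$ and $\dot w$.

The design combines known ideas. Driving adaptation by the coupling signal appears in [3,4], and the edge-based Lyapunov function below follows [3]. Placing amplitudes after the kinetics is standard for adaptive observers [9]. Laws paired with a Bregman divergence are discussed in [15].

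We count both the power supplied by the synapse and the power spent in changing the parameters. Writing (2) as a function of $(X_i,\theta_i)$, their sum is

$$
\Pi_i=\frac{\partial H_i}{\partial x_i}\,u_i+\frac{\partial H_i}{\partial\theta_i}\cdot\dot\theta_i .\tag{13}
$$

The first term is the cost measured in [2]. By (12), $|\Pi_i|\le C|u_i|$ on compact sets.

To compare parameter vectors we use the divergence

$$
D(\theta^*,\theta)=\frac{(J-J^*)^2}{2\gamma_J}+\sum_{\vartheta\in\{b,c,\alpha,\sigma\}}\frac1{\gamma_\vartheta}\Big(\vartheta-\vartheta^*-\vartheta^*\ln\frac{\vartheta}{\vartheta^*}\Big).
$$

Its sublevel sets in $\theta$ are compact subsets of $\Theta$. On compact sets it is bounded above and below by positive multiples of $|\theta-\theta^*|^2$. For constant $\theta^*$, (12) gives

$$
\frac d{dt}D(\theta^*,\theta_i)=(\theta_i-\theta^*)\cdot\varphi_i\,u_i.\tag{14}
$$

Call $\theta^*\in\Theta$ *admissible* if $\beta(\theta^*)<K\lambda$ and, in schemes (U) and (B), $\theta^*=\theta_1$. In scheme (M) the vector $\theta^*$ need not belong to any neuron. Since $\beta(\theta^*)\to0$ as $c^*\to\infty$, **the admissible vectors in (M) form a nonempty open set for every $K>0$**. This is what removes the coupling threshold.

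**Lemma 4.** *For admissible $\theta^*$, the function*

$$
V=K\sum_{i<j}G_{ij}W_{\theta^*}(X_i-X_j)+\sum_iD(\theta^*,\theta_i)
$$

*satisfies*

$$
\dot V\le\beta(\theta^*)\mathcal Q-|u|^2\le-\big(K\lambda-\beta(\theta^*)\big)\mathcal Q.\tag{15}
$$

*Proof.* Write $\dot x_i=\theta^*\cdot\varphi_i+\eta_i$ with $\eta_i=(\theta_i-\theta^*)\cdot\varphi_i+u_i$. By Lemma 2 on each edge, the derivative of the first sum is at most

$$
\beta(\theta^*)\mathcal Q+K\sum_i(Lx)_i\eta_i=\beta(\theta^*)\mathcal Q-\sum_iu_i\eta_i .
$$

The equality also holds in (U), where $\eta_1=0$. Now add (14), which is trivially true for a sender, and apply (11). ∎

## 4. Analytical results

We begin with synchronization and its cost.

**Theorem 1.** *Let $K>0$ be arbitrary in scheme (M), and let $K\lambda>\beta(\theta_1)$ in schemes (U) and (B). For all positive rates, all initial states and all initial parameters in $\Theta$, the solution exists for all $t\ge0$ and stays in a compact subset of $(\mathbb R^4\times\Theta)^N$. Moreover,*

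$$
X_i-X_j\to0,\qquad u_i\to0,\qquad \Pi_i\to0,
$$

*and for every admissible $\theta^*$ the total heat satisfies*

$$
\int_0^\infty\mathcal Q\,dt\le\frac{V(0)}{K\lambda-\beta(\theta^*)}.\tag{16}
$$

*Proof.* An admissible vector exists, and $V\le V(0)$ as long as the solution exists. So the parameters stay in a compact subset of $\Theta$ and the currents $u_i$ are bounded. Lemma 1 then bounds the states, and the solution is global.

Integrating (15) gives (16). Since $\dot{\mathcal Q}$ is bounded, Barbalat's lemma gives $\mathcal Q\to0$. The graph is connected, so $x_i-x_j\to0$ for all $i,j$. The three limits follow. ∎

We say that the network *falls silent* if $\dot x_i\to0$ for every $i$. Parameter agreement cannot be expected in that case, because different neurons can share a resting potential. The next theorem shows that this is the only obstruction. Let $\Omega$ be the $\omega$-limit set of the solution.

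**Theorem 2.** *Under the hypotheses of Theorem 1, suppose that the network does not fall silent.*

*(a) All $\theta_i$ converge to one vector $\theta^\infty\in\Theta$. In (U) and (B) it is $\theta_1$. In (M) it satisfies $D(\theta^*,\theta^\infty)\le V(0)/N$ for every admissible $\theta^*$.*

*(b) Suppose also that $\Omega$ contains no equilibrium and that $K\lambda>\beta(\theta^\infty)$, which is automatic in (U) and (B). Then $X_i-X_j$, $\theta_i-\theta^\infty$ and $\Pi_i$ decay exponentially. In particular, $\int_0^\infty|\Pi_i|\,dt<\infty$.*

*Proof.* (a) The set $\Omega$ is compact and invariant. On it all states coincide and $u=0$. Along any orbit in $\Omega$, the $\theta_i$ are therefore constant, and the common state is a bounded solution on $\mathbb R$ of the isolated neuron with $(\theta_i-\theta_1)\cdot\varphi\equiv0$. Since the network does not fall silent, one such orbit has non-constant $x$. By Lemma 3, all $\theta_i$ on that orbit equal one vector $\theta^\infty$.

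For admissible $\theta^*$, the function $V$ is monotone, hence constant on $\Omega$. So at every point of $\Omega$,

$$
\sum_i\big[D(\theta^*,\theta_i)-D(\theta^*,\theta^\infty)\big]=0.\tag{17}
$$

In (U) and (B) we have $\theta^*=\theta_1=\theta^\infty$, and (17) forces $\theta_i=\theta^\infty$.

In (M) we use a form of Opial's argument [16]. The left side of (17) is affine in $\theta^*$ and vanishes on an open set, so it vanishes identically. Taking $\theta^*=\theta^\infty$ again gives $\theta_i=\theta^\infty$ throughout $\Omega$. This proves convergence, and the bound follows from $V\le V(0)$.

(b) Put

$$
Z^2=\sum_i|X_i-X_1|^2,\qquad \mathcal E^2=Z^2+\sum_i|\theta_i-\theta_1|^2 .
$$

For large $t$, the constant vector $\theta^*=\theta_1(t)$ is admissible, with $K\lambda-\beta(\theta^*)$ bounded away from zero. For this choice, $V(t)\le C\mathcal E(t)^2$, and $\mathcal E^2\le CV$ at all later times. Then (15) and (5) give

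$$
\sup_{t'\ge t}\mathcal E(t')^2+\int_t^\infty Z^2\le C\mathcal E(t)^2,\tag{18}
$$

with $C$ independent of $t$.

Let $\delta x=x_i-x_1$ and $\delta\theta=\theta_i-\theta_1$. We have $\delta\dot x=\delta\theta\cdot\varphi_1+O(Z)$ and $\delta\dot\theta=O(Z)$. For $0\le\tau\le1$ this gives

$$
\delta x(t+\tau)=\delta x(t)+\delta\theta(t)\cdot\Phi_t(\tau)+O\Big(\int_t^{t+1}Z\Big),\qquad \Phi_t(\tau)=\int_t^{t+\tau}\varphi_1 .
$$

Consider the Gram matrix in $L^2(0,1)$ of the constant 1 and the five components of $\Phi_t$. It depends continuously on the state and parameters of the network at time $t$.

No orbit in $\Omega$ has constant $x$, since the stable linear equations would then make it an equilibrium. By Lemma 3, the Gram matrix is positive definite on $\Omega$. By compactness, it is uniformly positive definite for large $t$. Taking $L^2$ norms in $\tau$ therefore yields

$$|\delta\theta(t)|^2\le C\int_t^{t+1}Z^2 .$$

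Integrating this and using (18),

$$
\mathcal S(t):=\int_t^\infty\mathcal E^2\le C\int_t^\infty Z^2\le C\mathcal E(t)^2=-C\dot{\mathcal S}(t).
$$

So $\mathcal S$ decays exponentially. By (18), $\mathcal E(t+1)^2\le C\mathcal S(t)$, so $\mathcal E$ does too. Finally, $\dot\theta_i$ and $\Pi_i$ are $O(\mathcal E)$. ∎

Matching all five components of $\theta$ is also necessary for a finite cost.

**Proposition 1.** *Let the $\theta_i$ be frozen and not all equal. For every $K>0$, every solution that does not fall silent has $\int_0^\infty\mathcal Q\,dt=\infty$.*

*Proof.* Since $u$ is linear in the voltages, Lemma 1 shows that solutions are global. Suppose the total heat is finite. Then $u$ is square integrable, because $|u|^2\le K\|L\|\mathcal Q$, and Lemma 1 bounds the states. Barbalat's lemma gives $X_i-X_j\to0$. The first paragraph of the proof of Theorem 2 then makes all $\theta_i$ equal, a contradiction. ∎

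At strong coupling, both the limit and the cost can be computed. Let $\theta^\circ=\theta_1$ in (U) and (B). In (M), let $\theta^\circ$ consist of the arithmetic mean of the $J_i(0)$ and the geometric means of the initial values of $b,c,\alpha,\sigma$. Put

$$\mathcal D=\sum_iD\big(\theta^\circ,\theta_i(0)\big).$$

**Theorem 3.** *Fix the graph, the rates and the initial parameters. Let the initial states lie in a fixed bounded set and differ from one another by $O(1/K)$. As $K\to\infty$, uniformly over the solutions that do not fall silent,*

$$
\theta^\infty=\theta^\circ+O(1/K),\qquad \int_0^\infty|u|^2dt=\mathcal D+O(1/K).
$$

*For a pair of neurons, the total heat is therefore $\mathcal D/(K\lambda)+O(K^{-2})$.*

*Proof.* Take $\theta^*=\theta^\circ$ and $K\lambda\ge2\beta(\theta^\circ)$. Then $V(0)=\mathcal D+O(1/K)$, and (11) and (15) give $\dot V\le-|u|^2/2$. So the parameters stay in a compact set independent of $K$, and $\int|u|^2\le2V(0)$. By Lemma 1, the states are bounded uniformly in $K$.

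By (16), $\int\mathcal Q=O(1/K)$. Then (5) gives $K\int|X_i-X_j|^2=O(1/K)$. Hence the vector

$$
\Psi=K\sum_{i<j}G_{ij}(x_i-x_j)(\varphi_i-\varphi_j)
$$

satisfies $\int_0^\infty|\Psi|=O(1/K)$.

In (M) we have $\sum_i\varphi_iu_i=-\Psi$. By (12), $\sum_iJ_i$ is conserved, and for each $\vartheta\in\{b,c,\alpha,\sigma\}$ the derivative of $\sum_i\ln\vartheta_i$ is $-\gamma_\vartheta$ times a component of $\Psi$. This proves the first formula, which is exact in (U) and (B).

The cancellation used in Lemma 4 gives the identity

$$
\frac d{dt}\Big[\frac12\mathcal Q+\sum_iD(\theta^\circ,\theta_i)\Big]=\theta^\circ\cdot\Psi-|u|^2 .
$$

The bracket starts at $\mathcal D+O(1/K)$ and tends to $ND(\theta^\circ,\theta^\infty)=O(K^{-2})$. Integration proves the second formula. For a pair, equality holds in (11). ∎

The limit $\mathcal D$ depends neither on the graph nor on whether the firing is periodic or chaotic. In (M), each positive parameter $\vartheta$ contributes $N/\gamma_\vartheta$ times the gap between its initial arithmetic and geometric means.

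We now turn to the sender of [2]. Its parameters give

$$
b=3,\quad c=1,\quad \alpha=5.0128,\quad \sigma=3.92634,\quad J\approx-2.4785,
$$

with $m=0.00215$, $\nu=8.6157\times10^{-4}$ and $\rho=7.506\times10^{-5}$. Call this vector $\theta^s$. Since $\alpha\le2b$, we have $\beta(\theta^s)=3$.

**Corollary 1.** *Let $K\lambda>3$. For a pair this means $K>3$ in (U) and $K>3/2$ otherwise.*

*(a) In (U) with $\theta_1=\theta^s$, for almost every initial state of the sender, $\theta_i\to\theta^s$ from all initial states and parameters of the receivers.*

*(b) In (B) with $\theta_1=\theta^s$, and in (M), form $V$ with $\theta^*=\theta^s$. There is $\varepsilon>0$ such that, for almost every initial condition with $V(0)<\varepsilon$, the network does not fall silent and all $\theta_i$ converge to one vector.*

*Proof.* With rounded coefficients, an equilibrium of the isolated sender solves

$$x^3+1.6111x^2+3.9263x+2.4785=0 .$$

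This cubic has positive derivative everywhere and changes sign between $-0.76$ and $-0.75$. So there is a unique equilibrium, with voltage $x_0$ in that interval. Every zero of

$$
\chi(\omega)=\omega-2bx_0+3cx_0^2+\frac{2\alpha x_0}{\omega+1+\rho/(\omega+\nu)}+\frac{\sigma m}{\omega+m}\tag{19}
$$

is an eigenvalue of its linearization. We have $\chi(0.05)<0.05+6.30-7.14+0.17<0$, and $\chi\to+\infty$ as $\omega\to+\infty$. So there is a positive eigenvalue.

We use the centre-stable manifold theorem [17]. An equilibrium with a positive eigenvalue has a neighbourhood $\mathcal O$ such that all forward orbits contained in $\mathcal O$ lie on a $C^1$ manifold of positive codimension. Taking preimages at integer times, the initial conditions whose orbits eventually stay in $\mathcal O$ form a null set.

In (a), a sender that falls silent converges to its unique equilibrium, which happens only on a null set. Theorem 2 applies otherwise.

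In (b), take the network equilibrium at which every neuron rests with parameters $\theta^s$. Synchronous perturbations give it the same positive eigenvalue. If $V(0)<\varepsilon$ and the network falls silent, then $\Omega$ consists of synchronous equilibria with parameters close to $\theta^s$. The root of the cubic remains unique and varies continuously under small changes of the parameters. So $\Omega\subset\mathcal O$ for small $\varepsilon$, and these initial conditions form a null set. ∎

For the receiver of [2], whose $e_2=0.85$ differs from $e_1=1.01$, part (a) gives $c_2\to c_1$, $f_2\to f_1$ and

$$
I_2\to I_1+\frac{ak\,(e_1-e_2)}{\xi(k+gr)}\approx3.171 .
$$

The input current compensates for the mismatch in $e$. No law based on voltages can separate these two parameters, since both enter only through $J$. Cost-free synchrony therefore requires equal vectors $\theta_i$, but not identical neurons.

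Finally, when $\alpha\le2b$, the threshold $\beta=b^2/(3c)$ for a fixed sender is the best one that guarantees stability for all inputs and rates. Above it, (15) makes the matched synchronous regime Lyapunov stable.

To see that stability can fail below it, take a pair in (U) with $K<\beta$. Choose $J$ so that the sender has an equilibrium at $x_0=b/(3c)$. The linearized equations for $(\delta X,\varphi\cdot\delta\theta)$ have the characteristic equation $\chi(\omega)+K+\Gamma/\omega=0$, with a constant $\Gamma\ge K\gamma_J$. Clearing denominators gives a quintic whose roots add up to $\beta-K-(1+\nu+m)$. As $\gamma_J\to\infty$, three roots tend to the eigenvalues of the $(v,q,\zeta)$ system, whose sum is $-(1+\nu+m)$. The sum of the other two tends to $\beta-K>0$, so the matched equilibrium is unstable for large $\gamma_J$.

## 5. Conclusion

Active Hindmarsh-Rose neurons with a frozen mismatch in $\theta$ dissipate infinite heat in their junctions, however strongly they are coupled. A local law driven by the junction current makes the total heat finite and sends the power cost of [2] to zero. This holds on every connected graph and from every initial condition, with no coupling threshold when all neurons adapt. The activity of the neurons is itself enough to make the parameters agree. At strong coupling, the integrated squared current approaches the divergence between the initial and final parameters.

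The results have three limits. They concern the law (12), and not the particular laws simulated in [2]. They require common kinetic constants, and symmetric junctions except for those leaving a sender. Lastly, mutual adaptation at weak coupling may move the parameters far from their initial values, and it is not proved to preserve firing. Theorems 2 and 3 bound the displacement, and Corollary 1 gives conditions under which activity survives.

## References

[1] C. Sarasola, F. J. Torrealdea, A. d'Anjou, A. Moujahid, M. Graña, Energy balance in feedback synchronization of chaotic systems, Phys. Rev. E 69 (2004) 011606.

[2] A. Moujahid, A. d'Anjou, F. J. Torrealdea, F. Torrealdea, Efficient synchronization of structurally adaptive coupled Hindmarsh-Rose neurons, arXiv:1203.0834.

[3] W. Wang, J.-J. E. Slotine, Adaptive synchronization in coupled dynamic networks, arXiv:nlin/0403030.

[4] H. Shim, J. G. Lee, B. D. O. Anderson, Adaptation of parameters in heterogeneous multi-agent systems, arXiv:2509.00801.

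[5] D. M. Semenov, A. L. Fradkov, Adaptive synchronization in the complex heterogeneous networks of Hindmarsh-Rose neurons, Chaos Solitons Fractals 150 (2021) 111170.

[6] J. Kobiolka, J. Habermann, M. E. Yamakou, Reduced-order adaptive synchronization in a chaotic neural network with parameter mismatch: a dynamical system vs. machine learning approach, arXiv:2408.16155.

[7] D. Mustafić, M. E. Yamakou, Increased-order generalized synchronization in memristive neurons: dissipativity analysis and data-driven control, arXiv:2610.25164.

[8] D. Fairhurst, I. Tyukin, H. Nijmeijer, C. van Leeuwen, Observers for canonic models of neural oscillators, arXiv:0905.0149.

[9] T. B. Burghi, R. Sepulchre, Adaptive observers for biophysical neuronal circuits, IEEE Trans. Automat. Control 69 (2024) 5020–5033.

[10] J. L. Hindmarsh, R. M. Rose, A model of neuronal bursting using three coupled first order differential equations, Proc. R. Soc. Lond. B 221 (1984) 87–102.

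[11] R. D. Pinto et al., Synchronous behavior of two coupled electronic neurons, Phys. Rev. E 62 (2000) 2644–2656.

[12] F. J. Torrealdea, A. d'Anjou, M. Graña, C. Sarasola, Energy aspects of the synchronization of model neurons, Phys. Rev. E 74 (2006) 011905.

[13] E. Steur, I. Tyukin, H. Nijmeijer, Semi-passivity and synchronization of diffusively coupled neuronal oscillators, arXiv:0903.3535.

[14] H. Żołądek, Algebraic invariant curves for the Liénard equation, Trans. Amer. Math. Soc. 350 (1998) 1681–1701.

[15] N. M. Boffi, J.-J. E. Slotine, Implicit regularization and momentum algorithms in nonlinearly parameterized adaptive control and prediction, Neural Comput. 33 (2021) 590–673.

[16] Z. Opial, Weak convergence of the sequence of successive approximations for nonexpansive mappings, Bull. Amer. Math. Soc. 73 (1967) 591–597.

[17] M. Shub, Global Stability of Dynamical Systems, Springer, 1987, Theorem III.7.
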